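\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{subproof}{\par\noindent{\it Proof}.\ }{\hfill$\blacklozenge$\par\vspace{11pt}}

\newcommand{\ra}{\rightarrow}
\newcommand{\dic}{\vec{\chi}}
\newcommand{\dP}[1]{\vec{P}_{#1}}
\newcommand{\F}{\mathrm{Forb}_{\mathrm{ind}}}

\title{$(\dP6,\text{ triangle})$-free digraphs are $8$-dicolourable: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aboulker, Aubian, Charbit and Thomass\'e showed that a triangle-free oriented graph in which no six vertices induce a directed path can be split into $382$ acyclic sets. We give a short, self-contained proof that $8$ sets suffice. Each non-trivial strong component of such an oriented graph can be grown from a cycle of length at most six by adding ears of at most three vertices, and we colour a vertex according to how it attaches to the first ear in which it has a neighbour.
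\end{abstract}

\section{Introduction}

All digraphs below are finite orientations of simple graphs. The \emph{dichromatic number} $\dic(D)$ of a digraph $D$, due to Neumann-Lara~\cite{NL82}, is the least number of colours with which its vertices can be coloured so that no directed cycle is monochromatic. We write $\omega(D)$ for the order of a largest clique in the underlying graph, and $\F(H)$ for the class of digraphs having no induced copy of $H$.

Gy\'arf\'as~\cite{G75} and Sumner~\cite{S81} conjectured that, among graphs excluding a fixed induced forest, the chromatic number is bounded in terms of the clique number. The directed counterpart reads as follows.

\begin{conjecture}[Aboulker, Charbit, Naserasr~\cite{ACN21}]\label{conj}
For each oriented forest $F$ there is a function $g$ such that $\dic(D)\le g(\omega(D))$ whenever $D\in\F(F)$.
\end{conjecture}

The work of Chudnovsky, Scott and Seymour~\cite{CSS19} and of Cook, Masa\v{r}\'ik, Pilipczuk, Reinald and Souza~\cite{CMPRS23} settles the cases where $F$ is an oriented star or an oriented path on four vertices. For $\dP6$, the directed path on six vertices, Aboulker, Aubian, Charbit and Thomass\'e~\cite{AACT24} settled the case $\omega(D)\le 2$, with the bound $382$. We give a simpler proof of their theorem, which also yields a much smaller constant.

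\begin{theorem}\label{thm:main}
If $D\in\F(\dP6)$ and $\omega(D)\le 2$, then $\dic(D)\le 8$.
\end{theorem}

We do not know whether $8$ is optimal.

\paragraph{Context and Related Works}

The proof in~\cite{AACT24} rests on a lemma of~\cite{ACN21}, which reduces the problem to colouring a \emph{dipolar} set, that is, a set each of whose vertices has all its in-neighbours or all its out-neighbours inside it. The set used there consists of a shortest odd directed cycle and three layers around it, and is coloured in nine pieces. Since the cycle may be long, one piece requires a parity analysis modulo $6$. Another requires first proving the theorem with an additional five-vertex digraph excluded.

Mahmoud, Prazyan and Ratul~\cite{MPR26} recently used dipolar sets and shortest odd cycles to treat the triangle-free case of Conjecture~\ref{conj} for most oriented trees on five vertices. They report that Chen and Hou lowered the constant $382$ to $178$. This is the best earlier bound we are aware of; we know that work only through the account in~\cite{MPR26}.

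The proof below uses no dipolar sets, odd cycles or distance layers, and relies on no outside result. Its main new ingredient is Claim~\ref{clm:grow}: a strong digraph in the class has an ear decomposition all of whose pieces are short. The whole digraph can then be coloured at once.

Several of the other ideas have precedents. Lemma~\ref{lem:two} is a special case of the dichromatic Gallai--Roy--Vitaver theorem in~\cite{AACT24}. The six-vertex paths used at the end of Claim~\ref{clm:grow} and in Claim~\ref{clm:oneway} have the same shapes as paths used in~\cite{AACT24}. Sorting vertices by the direction of the arc to their first or last neighbour on a path appears in~\cite{CMPRS23} and in the work of Carbonero, Koerts, Moore and Spirkl~\cite{CKMS23}; we apply it to a whole ear decomposition. Ear decompositions are classical, and Chen, Ma and Zang~\cite{CMZ15} used them to colour digraphs with forbidden cycle lengths.

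\section{Definitions}

We write $x\ra y$ if $xy$ is an arc. Two vertices are \emph{adjacent}, or \emph{neighbours}, if an arc joins them in either direction. A set is \emph{stable} if no two of its vertices are adjacent, and a digraph $D$ is \emph{triangle-free} if $\omega(D)\le2$. Walks, paths and cycles are always directed, and their \emph{length} counts arcs. A walk may repeat vertices. We identify a path or a cycle with its vertex set when convenient. For $X\subseteq V(D)$, we abbreviate $\dic(D[X])$ to $\dic(X)$, and we call $X$ \emph{strong} if $D[X]$ is strongly connected.

An \emph{ear} of a set $Z\subseteq V(D)$ is a path $p_1\dots p_k$ in $D-Z$, with $k\geq1$, such that $p_1$ has an in-neighbour in $Z$ and $p_k$ has an out-neighbour in $Z$. Note that the attachments in $Z$ are not part of the ear. The ear is \emph{short} if $k\le3$. Adding an ear to a strong set gives a strong set. If $Z$ is strong and $|Z|\ge2$, every ear of $Z$ can be \emph{prolonged} to a walk
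\[
p_{-1}\ra p_0\ra p_1\ra\dots\ra p_k\ra p_{k+1}\ra p_{k+2}
\qquad\text{with } p_{-1},p_0,p_{k+1},p_{k+2}\in Z.
\]

Given a cycle $C$, start from its vertex set and, as long as the current set has a short ear, add to it an ear with as few vertices as possible. Ties are broken by an arbitrary fixed rule. We denote the final set by $\overline{C}$; it is strong and has no short ear.

\section{Preliminaries}

We need three simple observations. The first is the form in which we use the hypotheses of the theorem.

\begin{lemma}\label{lem:chord}
Let $v_1\dots v_6$ be a walk in a triangle-free digraph of $\F(\dP6)$. Then $v_h$ and $v_j$ are adjacent for some indices $h,j$ with $j\ge h+3$.
\end{lemma}

\begin{proof}
If the walk is a path, then it has a chord, and this chord does not form a triangle. Otherwise $v_h=v_j$ for some $h<j$. As every cycle has length at least $4$, we have $j\ge h+4$, and $v_h$ is adjacent to $v_{j-1}$.
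\end{proof}

\begin{lemma}\label{lem:closed}
For any cycle $C$, a walk of length at most $4$ with both ends in $\overline C$ is contained in $\overline C$.
\end{lemma}

\begin{proof}
Otherwise a maximal subwalk outside $\overline C$ has at most three vertices, and is a short ear of $\overline C$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $X$ be a set of vertices of a digraph, and let $f$ map $X$ to a totally ordered set so that adjacent vertices get distinct values. If $X$ contains no path $u\ra v\ra w$ with $f(u)<f(v)<f(w)$, then $\dic(X)\le2$.
\end{lemma}

\begin{proof}
Colour $v\in X$ red if it has an in-neighbour $u\in X$ with $f(u)<f(v)$, and blue otherwise. Within $X$, the function $f$ strictly decreases along every arc leaving a red vertex and along every arc entering a blue vertex. Hence no cycle is monochromatic.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $D\in\F(\dP6)$ be triangle-free. Since strong components can be coloured independently, we may assume that $D$ is strongly connected and has at least two vertices. Reversing all arcs preserves these assumptions.

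\begin{claim}\label{clm:grow}
There is a cycle $C$ of length at most $6$ such that $\overline C=V(D)$.
\end{claim}

\begin{subproof}
A shortest cycle of $D$ is induced, and so has length at most $6$. Among all cycles of length at most $6$, choose $C$ so that $Z=\overline C$ is largest, and suppose that $Z\ne V(D)$. As $D$ is strongly connected, $Z$ has an ear. Let $P=p_1\dots p_k$ be a shortest one, so that $k\ge4$, and prolong it to a walk $p_{-1}\dots p_{k+2}$. The minimality of $P$ gives:
\begin{itemize}
\item[$(*)$] $p_1$ is the only vertex of $P$ with an in-neighbour in $Z$, and $p_k$ is the only one with an out-neighbour in $Z$. There is no arc $p_h\ra p_j$ with $1\le h$ and $h+2\le j\le k$.
\end{itemize}
In particular, $p_2,\dots,p_{k-1}$ have no neighbour in $Z$.

Apply Lemma~\ref{lem:chord} to $p_{-1}\dots p_4$. By $(*)$, the arc it provides is $p_4\ra p_h$ for some $h\in\{-1,0,1\}$. Thus $p_1,\dots,p_4$ lie on a cycle $C'$ of length at most $6$. We show that $Z'=\overline{C'}$ contains both $P$ and $Z$, which contradicts the choice of $C$.

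\smallskip
\emph{$Z'$ contains $P$.} Suppose that $p_1,\dots,p_i\in Z'$, where $4\le i<k$. Applied to $p_{i-2}\dots p_{i+3}$, Lemma~\ref{lem:chord} gives adjacent vertices $p_h,p_j$ with $i-2\le h\le i<j\le i+3$ and $j\ge h+3$. Since $2\le h\le k-1$, it follows from $(*)$ that $j\le k$ and $p_j\ra p_h$. The walk $p_i\ra\dots\ra p_j\ra p_h$ has length at most $4$ and has both ends in $Z'$, so $p_{i+1}\in Z'$ by Lemma~\ref{lem:closed}. By induction, $P\subseteq Z'$.

\smallskip
\emph{$Z'$ contains $Z$.} Let $z\in Z$, and take a shortest path from $z$ to $p_1$ in $D[Z\cup\{p_1\}]$. Suppose that its length is at least $3$, so that it ends with $a\ra b\ra c\ra p_1$ for some $a,b,c\in Z$. There is no arc from $a$ to $p_1$ because the path is shortest, and none from $p_1$ to $a$ by $(*)$. As $p_2$ and $p_3$ have no neighbour in $Z$, the walk $a\ra b\ra c\ra p_1\ra p_2\ra p_3$ contradicts Lemma~\ref{lem:chord}. So there is a path of length at most $2$ from $z$ to $p_1$ and, by reversing arcs, there is also one from $p_k$ to $z$. Hence $z$ lies on a walk of length at most $4$ from $p_k$ to $p_1$, and $z\in Z'$ by Lemma~\ref{lem:closed}.
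\end{subproof}

Fix such a cycle $C=c_1\dots c_\ell c_1$, where $4\le\ell\le6$. Cut it into the paths $E_0=c_1c_2c_3$ and $E_1=c_4\dots c_\ell$, and let $E_2,\dots,E_m$ be the ears successively added to obtain $\overline C$. These paths partition $V(D)$, and each has at most three vertices. For $j\ge2$, the path $E_j$ is a shortest ear of the strong set $Z_{j-1}=E_0\cup\dots\cup E_{j-1}$.

For a vertex $x$, let $i(x)$ be the least index such that $x$ has a neighbour in $E_{i(x)}$. Let $W$ be the set of vertices $x$ with $i(x)=0$. It is the union of the neighbourhoods of $c_1$, $c_2$ and $c_3$, which are stable, so $\dic(W)\le3$. Place every other vertex $x$ in
\begin{itemize}
\item $X^+$ if all its neighbours in $E_{i(x)}$ are in-neighbours of $x$,
\item $X^-$ if all its neighbours in $E_{i(x)}$ are out-neighbours of $x$,
\item $X^\pm$ if it has both an in-neighbour and an out-neighbour in $E_{i(x)}$.
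\end{itemize}

\begin{claim}\label{clm:twoway}
$X^\pm$ is stable.
\end{claim}

\begin{subproof}
If $x\in X^\pm$, then, as $D$ is triangle-free, $E_{i(x)}$ has exactly three vertices and $x$ is adjacent to both of its ends. Suppose that $x,y\in X^\pm$ are adjacent. They have no common neighbour, so we may assume that $1\le i(x)<i(y)$. Put $j=i(y)$. Since $y$ has no neighbour in $Z_{j-1}$, we have $x\notin Z_{j-1}$. But $x$ has an in-neighbour and an out-neighbour in $Z_{j-1}$, so it is a one-vertex ear of $Z_{j-1}$. This is impossible, because the shortest ear $E_j$ has three vertices.
\end{subproof}

\begin{claim}\label{clm:oneway}
$\dic(X^+)\le2$ and $\dic(X^-)\le2$.
\end{claim}

\begin{subproof}
Order $V(D)$ by listing $E_0,E_1,\dots,E_m$ in turn, each in the direction of its arcs. Every vertex $t\notin E_0$ is the end of a walk $r\ra s\ra t$ in which $r$ and $s$ are earlier than $t$: follow $C$ if $t\in E_1$, and otherwise prolong the ear containing $t$.

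For $x\in X^+$, let $f(x)$ be the earliest neighbour of $x$. Then $f(x)\notin E_0$ and $f(x)\ra x$. Adjacent vertices get distinct values, since $D$ is triangle-free. Suppose that $u\ra v\ra w$ is a path in $X^+$ with $f(u)<f(v)<f(w)$. Put $t=f(u)$ and take $r,s$ as above. By the definition of $f$, neither $r$ nor $s$ is adjacent to any of $u,v,w$, and $t$ is not adjacent to $w$. The walk
\[
r\ra s\ra t\ra u\ra v\ra w
\]
therefore contradicts Lemma~\ref{lem:chord}. Hence $\dic(X^+)\le2$ by Lemma~\ref{lem:two}.

Reversing all arcs preserves the properties of $E_0,\dots,E_m$ stated above and exchanges $X^+$ with $X^-$. So $\dic(X^-)\le2$ as well.
\end{subproof}

The sets $W$, $X^\pm$, $X^+$ and $X^-$ partition $V(D)$, and therefore $\dic(D)\le3+1+2+2=8$. \qed

\end{document}
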